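\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\syp}{\mathrm{sp}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Spectral parameters for cyclically symmetric plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg \cite{K94} proved that the number of cyclically symmetric,
self-complementary plane partitions in a cube of side $2n$ is the square of
the number of $n\times n$ alternating-sign matrices. We refine his theorem by
a local weight with $2n+1$ free parameters. The weighted count is a Pfaffian
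known from square ice with quarter-turn symmetry. When one parameter equals
$\pi/3$, it is the square of a Schur function of the other $2n$. Another
specialization proves a conjecture of Robbins, with a corrected exponent.

We cut the hexagon into six triangles and express the weighted tilings of one
triangle as minors of an explicit matrix. The same reduction applies to all
five symmetry classes that contain the cyclic symmetry, including the two
totally symmetric classes. In each of them it refines the product formula to
an identity for classical group characters.
\end{abstract}

\section{Introduction}

A plane partition in a cube of side $N$ is an $N\times N$ array $p=(p_{ij})$
of integers between $0$ and $N$ that decreases weakly along rows and columns.
If we stack $p_{ij}$ unit cubes on the cell $(i,j)$ and look along the main
diagonal, we see a lozenge tiling of a regular hexagon. Following \cite{K94},
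we write $\tau$ for the reflection of the hexagon in a diagonal, $\rho$ for
the rotation by $2\pi/3$, and $\kappa$ for the rotation by $\pi$. We number
the ten symmetry classes as Stanley \cite{Sta} does. The main theorem of
\cite{K94} concerns case 9, the plane partitions fixed by $\rho$ and $\kappa$.
It says that for $N=2n$ there are $A_n^2$ of them, where
\[ A_n=\prod_{k=0}^{n-1}\frac{(3k+1)!}{(n+k)!} \]
is the number of $n\times n$ alternating-sign matrices (ASMs).

To state our refinement, we fix an angle $\gamma$ and abbreviate
\[ [x]=2\sin x,\qquad \{x\}=2\cos x,\qquad
\alpha(x)=[\gamma+x][\gamma-x]=\{2x\}-\{2\gamma\}. \]
Choose spectral parameters $\theta_1,\dots,\theta_{2n}$ and put
$\theta_{1-k}=\theta_k$. Call an entry $p_{ij}$ \emph{special} if
$i\le p_{ij}<j$. For $i<j$ let $t_{ij}=\theta_{i-p_{ij}}-\theta_{j-p_{ij}}$,
and define
\begin{equation}\label{weight}
Z_9=\sum_p\ \prod_{i<j}
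\begin{cases}[2\gamma-t_{ij}]&\text{if $p_{ij}$ is special,}\\
[\gamma+t_{ij}]&\text{otherwise,}\end{cases}
\end{equation}
where $p$ runs over the plane partitions of case 9 with $N=2n$. When
$\gamma=\pi/3$ the two alternatives coincide.

The answers involve four characters. With $z_k=e^{2\ii v_k}$, and with
$s_\lambda$ denoting a Schur function, put
\begin{align*}
\gl_n(v_1,\dots,v_{2n})&=(z_1\cdots z_{2n})^{-(n-1)/2}\,
 s_{(n-1,n-1,\dots,1,1,0,0)}(z),\\
\gl'_n(v_1,\dots,v_{2n})&=(z_1\cdots z_{2n})^{-n/2}\,
 s_{(n,n-1,n-1,\dots,1,1,0)}(z).
\end{align*}
Let $o_1,o_2,\ldots=1,5,7,11,\ldots$ and $e_1,e_2,\ldots=2,4,8,10,\ldots$ be
the odd and the even positive integers not divisible by 3, and put
\[ \so_d(v_1,\dots,v_d)=\frac{\det([o_jv_k])}{\det([(2j-1)v_k])},\qquad
\syp_d(v_1,\dots,v_d)=\frac{\det([e_jv_k])}{\det([2jv_k])}. \]
By Weyl's formula these are irreducible characters of $SO(2d+1)$ and $Sp(2d)$.

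\begin{theorem}\label{main}
For all $\gamma$ and $\theta_1,\dots,\theta_{2n}$,
\begin{equation}\label{z9}
Z_9=[2\gamma]^n\prod_{k<l}
\frac{\alpha(\theta_l-\theta_k)}{[\theta_l-\theta_k]}\;
\Pf\left(\frac{[\theta_l-\theta_k]}{\alpha(\theta_l-\theta_k)}
\right)_{1\le k,l\le 2n}.
\end{equation}
If $\gamma=\pi/3$, then $Z_9=3^{n/2}\,\gl_n(\theta_1,\dots,\theta_{2n})^2$.
\end{theorem}

At $\gamma=\pi/3$ and $\theta=0$ every factor in \eqref{weight} is $\sqrt3$,
and Weyl's dimension formula gives $\gl_n(0)=3^{n(n-1)/2}A_n$. This is
Kuperberg's theorem.

Other specializations give more. In a manuscript from the 1980s, Robbins
\cite{Rob} counted quarter-turn symmetric ASMs by their orbits of $-1$'s. He
observed that the generating functions in orders $4n-1$, $4n$ and $4n+1$ share
a factor $w_{2n}(x)$, with $w_4=3+x$ and $w_6=15+25x+8x^2+x^3$. This was proved
by Kuperberg \cite{K02} and by Razumov and Stroganov \cite{RS}. Robbins also
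conjectured \cite[Section 3.5]{Rob} that $w_{2n}$ counts the plane partitions
of case 9 by special entries. As far as we know, that part has remained open.

\begin{corollary}\label{robbins}
In case 9 with $N=2n$,
\[ \sum_p x^{\#\text{ special entries of }p}=x^n\,w_{2n}(x^2). \]
\end{corollary}

The conjecture is printed with $w_{2n}(x)$ on the right, and the correction is
necessary: for $n=2$ the four plane partitions have $2,2,2$ and $4$ special
entries. Next, let $A_{n,k}$ be the number of $n\times n$ ASMs whose first row
has its 1 in column $k$.

\begin{corollary}\label{corner}
In case 9 with $N=2n$,
\[ \sum_p t^{\,p_{1,2n}-1}=\Bigl(\sum_{k=1}^n A_{n,k}\,t^{k-1}\Bigr)^2. \]
\end{corollary}

The proof of Theorem~\ref{main} extends to every class that contains $\rho$.
This includes cases 4 and 10, whose Pfaffians were left unevaluated in
\cite{K94}. In Section~\ref{other} we define weighted counts
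$Z_3,Z_4,Z_8,Z_{10}$ by local weights of the same kind. In cases 8, 9 and 10
we always take $N=2n$ and $r=n-1$.

\begin{theorem}\label{five}
For every $\gamma$, the weighted counts $Z_3,Z_4,Z_8,Z_{10}$ are given by the
determinants and Pfaffians \eqref{z3}, \eqref{z4}, \eqref{z8} and \eqref{z10}.
For $\gamma=\pi/3$ they have the values in Table~\ref{values}.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\[\begin{array}{|c|c|l|c|}\hline
\text{Case}&\text{Group}&\text{Weighted count at }\gamma=\pi/3&L\\ \hline
3&\langle\rho\rangle&3^{N/2}\,\gl'_N(x_1,\dots,x_N,y_1,\dots,y_N)&N^2\\
4&\langle\tau,\rho\rangle&
 3^{N/4}\,\so_N(\theta_1,\dots,\theta_N)\quad(N\text{ even})&\binom N2\\
&&3^{(N-1)/4}\prod_k\{\theta_k\}\;\syp_N(\theta_1,\dots,\theta_N)
 \quad(N\text{ odd})&\\
8&\langle\kappa\tau,\rho\rangle&
 3^{r/2}\,\syp_{2r+1}(\theta,x_1,\dots,x_r,y_1,\dots,y_r)&2r^2+r\\
9&\langle\kappa,\rho\rangle&
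 3^{n/2}\,\gl_n(\theta_1,\dots,\theta_{2n})^2&2n^2-n\\
10&\langle\kappa,\tau,\rho\rangle&
 3^{r/2}\,\gl_n(\theta,0,y_1,-y_1,\dots,y_r,-y_r)\big/\prod_k\alpha(y_k)
 &r^2\\ \hline
\end{array}\]
\caption{\label{values}The five cyclic classes. When the spectral parameters
vanish, every plane partition has weight $3^{L/2}$.}
\end{table}

Comparing the last two rows of the table, we find that at $\gamma=\pi/3$,
\begin{equation}\label{square}
Z_9(\theta,0,y_1,-y_1,\dots,y_r,-y_r)
=3^{1-n/2}\prod_k\alpha(y_k)^2\;Z_{10}^2 .
\end{equation}
This is an $n$-parameter form of the fact that the count in case 9 is the
square of the count in case 10.

The unweighted formulas in cases 3, 4, 8 and 10 are due to Andrews \cite{A79},
Stembridge \cite{Ste95}, Mills, Robbins and Rumsey \cite{MRR}, and Andrews
\cite{A94}. Ciucu \cite{Ciu} proved the unweighted form of \eqref{square}
directly, and Ciucu and Krattenthaler \cite{CK} gave simpler proofs in several
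classes. The closest weighted results that we know have a bounded number of
parameters. They are the doubly refined enumeration in case 10 of Fonseca and
Zinn-Justin \cite{FZ}, and the weighted comparison of ASMs with descending
plane partitions by Behrend, Di Francesco and Zinn-Justin \cite{BDZ}. For the
five classes that do not contain $\rho$, proofs through group characters have
long been available; see the survey \cite{Kra}.

Several ingredients come from earlier work. Lozenge weights built from two
crossing spectral parameters were used by Zinn-Justin \cite{ZJ} for tilings
without symmetry, and related weights appear in \cite{BGR,MPP}. They are
Kenyon's isoradial weights, and the functions $\chi_{ij}$ below are his
discrete exponentials \cite{Ken}. The Pfaffian in \eqref{z9} and the
determinant in \eqref{z3} were found by Kuperberg \cite{K02} as factors of
square-ice partition functions. Okada \cite{Ok} evaluated them at
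$\gamma=\pi/3$, and we use his identities in all five cases. Our contribution
is to show that these functions count plane partitions. To do so we let the
spectral parameters undergo a shift or a reflection between one sixth of the
hexagon and the next. The sums over the seams then telescope.

We do not obtain a bijection between plane partitions and ASMs, nor the
$q$-enumerations by volume or by orbits in cases 3 and 4. In case 10 we reach
only $n$ of the $2n$ variables of $\gl_n$, and we do not recover the theorem of
\cite{FZ}.

\section{Definition of the general method}\label{method}

We begin with three quoted facts. The first is the
Lindstr\"om--Gessel--Viennot lemma \cite{Ste90}. In an acyclic graph where
disjoint paths from given sources to given sinks must preserve their order, the
total weight of disjoint families is the determinant of the matrix of path
weights.

The second is the Okada--Stembridge formula for a sum of minors \cite{Ste90}.
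For an antisymmetric matrix $Q$ and a vector $q$, let $\Pf(Q;q)$ mean $\Pf(Q)$
if the size of $Q$ is even. If the size is odd, it means the Pfaffian of $Q$
bordered by $q$ as a last column. Then the sum of the maximal minors of a
matrix with columns $Y_1,Y_2,\ldots$ is
\begin{equation}\label{minors}
\Pf\Bigl(\sum_{s<t}(Y_sY_t^T-Y_tY_s^T);\ \sum_sY_s\Bigr).
\end{equation}

The third is a pair of identities of Okada \cite[Theorems 3.3 and 3.4]{Ok}.
Given $X_k,g_k,h_k$ for $1\le k\le 2d$, let $\cV(g,h)$ be the determinant whose
$k$th row is
\[ (g_k,\ h_k,\ X_kg_k,\ X_kh_k,\ \dots,\ X_k^{d-1}g_k,\ X_k^{d-1}h_k). \]
Then
\begin{align}
\det\left(\frac{g_kh_l-h_kg_l}{X_l-X_k}\right)_{k\le d<l}
&=\pm\frac{\cV(g,h)}{\prod_{k\le d<l}(X_l-X_k)},\label{okdet}\\
\Pf\left(\frac{(g_kh_l-h_kg_l)(\tilde g_k\tilde h_l-\tilde h_k\tilde g_l)}
{X_l-X_k}\right)
&=\frac{\cV(g,h)\,\cV(\tilde g,\tilde h)}{\prod_{k<l}(X_l-X_k)}.\label{okpf}
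\end{align}
Okada states these with $g=\tilde g=1$. The general form follows by scaling
rows and columns.

All of our trigonometry uses the rules
\begin{gather*}
[x][y]=\{x-y\}-\{x+y\},\qquad \{x\}\{y\}=\{x-y\}+\{x+y\},\\
[x]\{y\}=[x+y]+[x-y].
\end{gather*}
The first of them gives
\begin{equation}\label{three}
[b-c][u-a]=[b-a][u-c]+[c-a][b-u].
\end{equation}
We assume in proofs that the parameters are generic. The results then hold in
general by continuity.

The three diagonals cut the hexagon into six triangles of side $N$, which we
call \emph{sectors}. Draw a sector with the center of the hexagon as its apex,
at the top. The lattice lines cut it into three families of strips. The strips
parallel to the left side carry labels $a_1,\dots,a_N$, starting from that
side. The strips parallel to the right side carry labels $b_1,\dots,b_N$,
starting from that side. The rows carry labels $c_1,\dots,c_N$, starting from
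the apex. The strips labelled $a_i$ and $b_j$ meet in an upward unit triangle
$\Delta(i,j)$ in row $i+j-1$ and a downward one $\nabla(i,j)$ in row $i+j$.
Each lozenge lies in exactly two strips, and we weight it by their labels:
\[\begin{array}{c|ccc}
\nabla(i,j)\text{ joined to}&\Delta(i,j)&\Delta(i,j+1)&\Delta(i+1,j)\\ \hline
\text{weight}&[b_j-a_i]&[c_{i+j}-a_i]&[b_j-c_{i+j}]
\end{array}\]

A lozenge that crosses a side of the sector leaves a \emph{dent}. For
$S,T\subseteq\{1,\dots,N\}$ with $|S|+|T|=N$, remove $\Delta(1,s)$ for $s\in S$
and $\Delta(t,1)$ for $t\in T$. Let $W(S,T)$ be the total weight of the tilings
of what remains, with $W(S,T)=0$ if $1\in S\cap T$. Define
\[ \chi_{ij}(u)=\frac{\prod_{m<i}[u-a_m]\prod_{m<j}[b_m-u]}
{\prod_{m<i+j}[u-c_m]},\qquad f_s=\chi_{1s}, \]
\[ F_s(v)=[b_s-c_s]\frac{\prod_{m<s}[v-c_m]}{\prod_{m\le s}[b_m-v]},\qquad
G_s(v)=[c_s-a_s]\frac{\prod_{m<s}[c_m-v]}{\prod_{m\le s}[v-a_m]}. \]
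The \emph{mirror substitution} $(a,b,c,u,v)\mapsto(-b,-a,-c,-u,-v)$ turns $F_s$
into $G_s$ and $f_s$ into $(-1)^s\chi_{s1}$. We also regard $F_s$ and $G_s$ as
column vectors, with entries $F_s(c_k)$ and $G_s(c_k)$ for $1\le k\le N$. These
are the columns of two matrices $F$ and $G$. The following lemma is a form of
Newton interpolation.

\begin{lemma}\label{newton}
If $v$ is one of $c_1,\dots,c_N$, then
\[ \sum_{s=1}^NF_s(v)f_s(u)=\frac1{[u-v]}
=\sum_{t=1}^N(-1)^{t-1}G_t(v)\chi_{t1}(u). \]
\end{lemma}

\begin{proof}
Let $B_s(v)=\prod_{m\le s}[v-c_m]/[b_m-v]$. Equation \eqref{three} with $a=v$
gives
\[ \frac{B_{s-1}(v)}{B_{s-1}(u)}-\frac{B_s(v)}{B_s(u)}=[u-v]F_s(v)f_s(u). \]
Sum over $s$, using $B_0=1$ and $B_N(v)=0$. The mirror substitution gives the
second equality.
\end{proof}

\begin{theorem}\label{sector}
Let $M_{S,T}$ be the matrix whose columns are the $G_t$ with $t\notin T$, in
decreasing order of $t$, followed by the $F_s$ with $s\notin S$, in increasing
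order of $s$. Then
\[ W(S,T)=\Omega\det M_{S,T},\qquad
\Omega=\prod_{k<l}\frac{[b_k-c_l][c_l-a_k]}{[c_l-c_k]}. \]
\end{theorem}

\begin{proof}
Given a tiling, suppose that $\nabla(i,j)$ is joined to $\Delta(i,j)$ or to
$\Delta(i,j+1)$. Draw a step from $\Delta(i+1,j)$ to that triangle, and give
the step the weight of the lozenge divided by $[b_j-c_{i+j}]$. The steps form
disjoint paths from the $\Delta(t,1)$ with $t\in T$ to the $\Delta(1,s)$ with
$s\notin S$. This is the usual bijection between tilings and families of paths.
A step lowers $i$ by 1 and raises $j$ by 0 or 1, so disjoint paths preserve
their order. If $P_{ts}$ is the total weight of the paths from $\Delta(t,1)$ to
$\Delta(1,s)$, then
\begin{equation}\label{lgv}
W(S,T)=\prod_{k<l}[b_k-c_l]\;\det(P_{ts})_{t\in T,\,s\notin S}.
\end{equation}

By \eqref{three}, the functions $\chi_{ij}$ obey a weighted Pascal rule:
\begin{equation}\label{pascal}
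[b_j-c_{i+j}]\chi_{i+1,j}=[b_j-a_i]\chi_{ij}+[c_{i+j}-a_i]\chi_{i,j+1}.
\end{equation}
Hence $\chi_{ij}$ is a linear combination of the $f_s$, and the coefficient of
$f_s$ is the total weight of the paths from $\Delta(i,j)$ to $\Delta(1,s)$. In
particular $\chi_{t1}=\sum_sP_{ts}f_s$. The $f_s$ are linearly independent,
since $f_s$ is the first of them with a pole at $c_s$. Lemma~\ref{newton}
therefore says that $F=GJP$, where $J$ is diagonal with entries $(-1)^{t-1}$.
The matrix $GJ$ is triangular, with determinant
$\prod_{k<l}[c_l-c_k]/[c_l-a_k]$.

Multiply $M_{S,T}$ on the left by $(GJ)^{-1}$. The column $F_s$ becomes the
$s$th column of $P$, and $G_t$ becomes $(-1)^{t-1}$ times the $t$th unit
vector. Expand repeatedly along the first column. Since the indices $t$
decrease, each expansion has sign $+1$, and we are left with the minor in
\eqref{lgv}.
\end{proof}

\section{Enumeration in the main case}

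\begin{proof}[Proof of Theorem~\ref{main}]
Let $N=2n$, and label a sector by
\[ a_k=\theta_k-\gamma,\qquad b_k=\theta_k+\gamma,\qquad c_k=\theta_k. \]
A tiling of case 9 is invariant under rotation by $\pi/3$. It is therefore the
same thing as a tiling of the dented sector with $S=T$.

We first check that its weight is the one in \eqref{weight}. Use coordinates
$(\xi,\eta,\zeta)$ in the cube, with $\zeta$ vertical. The sectors correspond
to the six orderings of the coordinates. Take ours to be $\xi<\zeta<\eta$, with
left side $\xi=\zeta$. If $p_{ij}=h$, the top face of that stack lies in the
strips
\[ i-h-1<\xi-\zeta<i-h\qquad\text{and}\qquad j-h-1<\eta-\zeta<j-h. \]
The top faces with $i<j$ are all of the top faces inside the three sectors with
$\xi<\eta$. After we rotate the two outer sectors onto the middle one, they
account for each lozenge inside the middle sector exactly once. There are three
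possibilities:
\[\begin{array}{c|ccc}
&h<i&i\le h<j&j\le h\\ \hline
\text{sector}&\zeta<\xi<\eta&\xi<\zeta<\eta&\xi<\eta<\zeta\\
\text{weight}&[b_{i-h}-c_{j-h}]&[b_{j-h}-a_{h-i+1}]&[c_{h-i+1}-a_{h-j+1}]
\end{array}\]
Since $\theta_{1-k}=\theta_k$, these weights are $[\gamma+t_{ij}]$,
$[2\gamma-t_{ij}]$ and $[\gamma+t_{ij}]$. Thus $Z_9=\sum_{|S|=n}W(S,S)$.

The exterior product of the columns of $M_{S,S}$ is the product of the 2-forms
$G_s\wedge F_s$ over $s\notin S$. Summing over $S$ gives the $n$th power of
$\sum_sG_s\wedge F_s$, divided by $n!$. By Theorem~\ref{sector},
\[ Z_9=\Omega\,\Pf(GF^T-FG^T),\qquad
\Omega=\prod_{k<l}\frac{\alpha(\theta_l-\theta_k)}{[\theta_l-\theta_k]}. \]
Our labels were chosen so that $G_s(v)=[\gamma]f_s(v+\gamma)$. By
Lemma~\ref{newton}, $GF^T$ is then a Cauchy matrix:
\[ (GF^T)_{kl}=\frac{[\gamma]}{[\gamma+\theta_k-\theta_l]}. \]
With $\delta=\theta_l-\theta_k$, the $(k,l)$ entry of $GF^T-FG^T$ is
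\[ \frac{[\gamma]}{[\gamma-\delta]}-\frac{[\gamma]}{[\gamma+\delta]}
=\frac{[2\gamma][\delta]}{\alpha(\delta)}, \]
which proves \eqref{z9}.

The evaluation at $\gamma=\pi/3$ is Okada's \cite{Ok}. In this case
$\alpha(\delta)=[3\delta]/[\delta]$, so with $z_k=e^{2\ii\theta_k}$,
\[ \frac{[\delta]}{\alpha(\delta)}
=-\ii\,(z_kz_l)^{1/2}\,\frac{(z_l-z_k)^2}{z_l^3-z_k^3}. \]
Apply \eqref{okpf} with $X=z^3$ and $(g,h)=(\tilde g,\tilde h)=(1,z)$. Here
$\cV(1,z)$ is the alternant with exponents $0,1,3,4,\dots,3n-2$. The powers of
$\ii$ cancel because $4$ divides $\binom{2n}2-n$, and we get
\[ Z_9=3^{n/2}(z_1\cdots z_{2n})^{1-n}\,
\frac{\cV(1,z)^2}{\prod_{k<l}(z_l-z_k)^2}=3^{n/2}\,\gl_n(\theta)^2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{robbins}]
The factor $w_{2n}$ is the polynomial called $A^{(1)}_{\rm QT}(4n;x)$ in
\cite{K02}; the same factor occurs in odd orders by \cite[Section 4]{RS}. It is
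given by
\[ w_{2n}(\{\gamma\}^2)=[\gamma]^{2n-2n^2}\lim_{\theta\to0}
\prod_{k<l}\frac{\alpha(\theta_l-\theta_k)}{[\theta_l-\theta_k]}\;
\Pf\left(\frac{[\theta_l-\theta_k]}{\alpha(\theta_l-\theta_k)}\right) \]
(see also \cite[Section 2]{Ok}). At $\theta=0$, a plane partition with $m$
special entries has weight $[\gamma]^{2n^2-n}\{\gamma\}^m$, because
$[2\gamma]=[\gamma]\{\gamma\}$. Now put $x=\{\gamma\}$ in \eqref{z9}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corner}]
Let $\gamma=\pi/3$ and $\theta_{2n}=\theta$, and let the other parameters
vanish. Only the lozenges in the last row of the sector depend on $\theta$.
That row has one more upward than downward triangle, so $S=T$ forces both of
its ends to be dents. Exactly one of its downward triangles,
$\nabla(h,2n-h)$, is then joined to the row above, and $h=p_{1,2n}$. The other
lozenges of the row contribute $[\gamma-\theta]^{h-1}[\gamma+\theta]^{2n-1-h}$.

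Stroganov \cite{Str} and Okada \cite{Ok} showed that $3^{n/2}\gl_n$ is the
partition function of $n\times n$ square ice with domain wall boundary at
$\gamma=\pi/3$. With one nonzero parameter, their theorem reads
\[ \gl_n(0,\dots,0,\theta)=3^{(n-1)^2/2}
\sum_kA_{n,k}[\gamma-\theta]^{k-1}[\gamma+\theta]^{n-k}. \]
Substitute this in Theorem~\ref{main} and put
$t=[\gamma-\theta]/[\gamma+\theta]$. The two sides of the corollary agree up to
a constant, and the constant is 1 because they agree at $t=1$.
\end{proof}

We also obtain a one-parameter product formula. If $\gamma=\pi/3$ and
$\theta_k=k\epsilon$, then both alternants in $\gl_n$ are Vandermonde
determinants, and
\[ Z_9=3^{n/2}\left(\frac{\prod_{k<l\le n}[3(l-k)\epsilon]^2\,
\prod_{k,l\le n}[(3l-3k+1)\epsilon]}
{\prod_{k<l\le2n}[(l-k)\epsilon]}\right)^2. \]

\section{Determinants and Pfaffians for the other cyclic classes}\label{other}

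In this section $\gamma$ is arbitrary. For each class we label a fundamental
domain, define the weighted count, and carry out the sum over dents. For two
variables $v$ and $v'$ we write
\[ \delta=v'-v,\qquad\sigma=v+v',\qquad C=\{2v\},\qquad C'=\{2v'\}, \]
so that
\begin{equation}\label{pairs}
[\delta][\sigma]=C-C',\qquad\{\delta\}\{\sigma\}=C+C',\qquad
\alpha(\delta)-\alpha(\sigma)=[2v][2v'].
\end{equation}

\subsection{Case 3}

The fundamental domain consists of two sectors, with the left side of each
glued to the right side of the other. Label the first by
$(a_k,b_k,c_k)=(y_k-\gamma,y_k+\gamma,x_k)$. Label the second in the same way
with $x$ and $y$ exchanged, and mark its quantities with a tilde. A lozenge
that crosses the left side of the first sector in row $s$ has weight
$\omega_s=[\gamma+y_s-x_s]$. One that crosses its right side has weight
$\tilde\omega_s=[\gamma+x_s-y_s]$. Thus
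\[ Z_3=\sum_{S,T}W(S,T)\,\tilde W(T,S)
\prod_{s\in S}\omega_s\prod_{t\in T}\tilde\omega_t . \]
Apply Theorem~\ref{sector} to both sectors, and reverse the order of the
columns of $\tilde M_{T,S}$. The Cauchy--Binet formula gives
\[ Z_3=(-1)^{\binom N2}\,\Omega\tilde\Omega\prod_s\omega_s\tilde\omega_s\;
\det\Bigl(\sum_t\frac{G_t\tilde F_t^T}{\tilde\omega_t}
+\sum_s\frac{F_s\tilde G_s^T}{\omega_s}\Bigr). \]
We have $G_t(v)=\tilde\omega_t\tilde f_t(v+\gamma)$ and
$\tilde G_s(v)=\omega_sf_s(v+\gamma)$, so Lemma~\ref{newton} evaluates both
sums:
\begin{equation}\label{z3}
Z_3=\frac{\prod_{k,l}\alpha(x_k-y_l)}{\prod_{k<l}[x_l-x_k][y_k-y_l]}\;
\det\left(\frac1{[\gamma+x_k-y_l]}+\frac1{[\gamma-x_k+y_l]}\right).
\end{equation}

If we include a further weight $e^{-2\ii\gamma|S|}$, the first fraction in the
determinant is multiplied by $e^{-2\ii\gamma}$. The entry then becomes
$e^{\ii(x_k-y_l-\gamma)}[2\gamma]/\alpha(x_k-y_l)$. Up to an exponential
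factor, the Izergin--Korepin determinant \cite{Ize} with all of its parameters
is therefore a weighted count of cyclically symmetric plane partitions.

\subsection{Case 4}

The fundamental domain is one sector. Both of its slanted sides are mirrors, so
$S$ and $T$ are unconstrained. Put $\mu(v)=[\gamma/2-v]$ and
\[ K(v,v')=\frac{[\delta]}{\mu(v)\mu(v')[\gamma-\sigma]}. \]

\begin{lemma}\label{free}
Suppose that $b_k=\gamma-c_k$ for all $k$, and let $\hat F_s=F_s/\mu(c_s)$. If
$v$ and $v'$ are among the $c_k$, then
\[ \sum_s\hat F_s(v)=\frac1{\mu(v)},\qquad
\sum_{s<t}\bigl(\hat F_s(v)\hat F_t(v')-\hat F_t(v)\hat F_s(v')\bigr)
=K(v,v'). \]
\end{lemma}

\begin{proof}
We have $[b_s-v]-[v-c_s]=\{\gamma/2-c_s\}\mu(v)$ and
$[b_s-c_s]=\{\gamma/2-c_s\}\mu(c_s)$. With $B_s$ as in the proof of
Lemma~\ref{newton}, it follows that
\[ \mu(v)\hat F_s(v)=B_{s-1}(v)-B_s(v). \]
This gives the first sum. It also shows that $\mu(v)\mu(v')$ times the second
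sum is
\[ \sum_s\bigl(B_{s-1}(v)B_s(v')-B_s(v)B_{s-1}(v')\bigr). \]
By \eqref{three}, the summand is $[\delta]F_s(v)B_{s-1}(v')/[b_s-v']$, which
equals $[\delta]F_s(v)f_s(\gamma-v')$. Now apply Lemma~\ref{newton}.
\end{proof}

Label the sector by $(a_k,b_k,c_k)=(-\gamma-\theta_k,\gamma-\theta_k,\theta_k)$
and define
\[ Z_4=\sum_{S,T}W(S,T)\prod_{s\in S}\mu(\theta_s)\prod_{t\in T}\mu(-\theta_t). \]
Let $\hat G_t=G_t/\mu(-\theta_t)$. By Theorem~\ref{sector}, $Z_4$ is
$\Omega\prod_k\mu(\theta_k)\mu(-\theta_k)$ times the sum of the maximal minors
of $(\hat G_N,\dots,\hat G_1,\hat F_1,\dots,\hat F_N)$. We use Lemma~\ref{free}
and its mirror image. In \eqref{minors}, the border has entries
$1/\mu(v)+1/\mu(-v)$, and the matrix has entries
\[ K(v,v')-K(-v,-v')+\frac1{\mu(-v)\mu(v')}-\frac1{\mu(v)\mu(-v')}. \]
Absorb the factor $\mu(\theta_k)\mu(-\theta_k)$ into row and column $k$. The
border becomes $[\gamma/2]\{v\}$. Since
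$\mu(\pm v)\mu(\pm v')=\{\delta\}-\{\gamma\mp\sigma\}$, the matrix entry becomes
\[ [\delta]\left(\frac{\{\delta\}-\{\gamma+\sigma\}}{[\gamma-\sigma]}
+\frac{\{\delta\}-\{\gamma-\sigma\}}{[\gamma+\sigma]}+[\gamma]\right)
=[\gamma]\,Q_4(v,v'), \]
where
\[ Q_4(v,v')=\frac{[\delta]\bigl(C+C'+(1-\{\gamma\})\{2\sigma\}
-\{2\gamma\}\bigr)}{\alpha(\sigma)}. \]
Therefore
\begin{equation}\label{z4}
Z_4=\prod_{k<l}\frac{\alpha(\theta_k+\theta_l)}{[\theta_l-\theta_k]}\;
\Pf\bigl([\gamma]Q_4(\theta_k,\theta_l);\ [\gamma/2]\{\theta_k\}\bigr).
\end{equation}

\subsection{Half sectors}

In cases 8 and 10 the altitude of each sector is a mirror, so the lozenges
$\nabla(i,i)\cup\Delta(i,i)$ on it are forced. The lozenges that meet the last
row are then forced as well. We give all forced lozenges weight 1. What remains
to the left of the altitude consists of the triangles with $j>i$ in rows
$2,\dots,2n-1$. Lower $j$ and the row numbers by 1. The region becomes the
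\emph{half sector}, made of the triangles with $j\ge i$ in a sector of side
$2r$. From now on $f_s$ and $F_s$ refer to this smaller sector.

We leave the $b_k$ arbitrary for the moment, and set
\begin{equation}\label{halflabels}
(c_1,\dots,c_{2r})=(y_1,-y_1,\dots,y_r,-y_r),\quad a_1=a=\theta-\gamma,\quad
a_{i+1}=-b_i.
\end{equation}
Let $H(S)$ be the total weight of the tilings of the half sector with $r$ dents
$\Delta(1,s)$, $s\in S$. For a function $\phi$, put
\[ \cL_y\phi=\frac{[y-a]\phi(y)+[y+a]\phi(-y)}{[2y]}. \]

\begin{lemma}\label{half}
With the labels \eqref{halflabels},
\[ H(S)=\frac{\prod_{k<l\le2r}[b_k-c_l]}{\prod_{k<l\le r}(\{2y_k\}-\{2y_l\})}\;
\det(\cL_{y_k}F_s)_{k\le r,\ s\notin S}. \]
\end{lemma}

\begin{proof}
We use the same paths as in Theorem~\ref{sector}. They now start at
$\Delta(i+1,i)$ for $1\le i\le r$, and they stay in the half sector after their
first step. By \eqref{pascal},
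\[ H(S)=\prod_{l\le 2r}\ \prod_{l/2\le k<l}[b_k-c_l]\;
\det(P'_{is})_{i\le r,\ s\notin S},
\qquad\text{where }\ \chi_{i+1,i}=\sum_sP'_{is}f_s. \]
For our labels,
\[ \chi_{i+1,i}(u)=[u-a]\,\frac{\prod_{m<i}(\{2u\}-\{2b_m\})}
{\prod_{m\le i}(\{2y_m\}-\{2u\})}
=\sum_{m\le i}\lambda_{im}\frac{[u-a]}{[u-y_m][u+y_m]}. \]
The second equality is a partial fraction expansion in $\{2u\}$, and
\[ \lambda_{ii}=\prod_{m<i}\frac{[b_m-y_i][b_m+y_i]}{\{2y_m\}-\{2y_i\}}. \]
Equation \eqref{three} with $b=y$ and $c=-y$ reads
\begin{equation}\label{split}
[2y][u-a]=[y-a][u+y]+[y+a][u-y].
\end{equation}
Together with Lemma~\ref{newton}, it gives
\[ \frac{[u-a]}{[u-y_m][u+y_m]}=\sum_s(\cL_{y_m}F_s)\,f_s(u). \]
So $P'$ is the triangular matrix $(\lambda_{im})$ times the matrix
$(\cL_{y_m}F_s)$. The numerators of the $\lambda_{ii}$ supply exactly the
missing factors $[b_k-c_l]$, those with $k<l/2$.
\end{proof}

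\subsection{Case 8}

The fundamental domain consists of a half sector and a reflected half sector,
glued along their dented sides. Label both as in \eqref{halflabels}, with the
same $\theta$. Take
\[ c=(x_1,-x_1,\dots,x_r,-x_r),\qquad \tilde c=(y_1,-y_1,\dots,y_r,-y_r), \]
and $b_k=\gamma-\tilde c_k$, $\tilde b_k=\gamma-c_k$. A lozenge across the seam
in row $s$ has weight $\omega_s=[\gamma-c_s-\tilde c_s]$, so
\[ Z_8=\sum_SH(S)\,\tilde H(S)\prod_{s\in S}\omega_s . \]
Here $\tilde F_s(v')=\omega_sf_s(\gamma-v')$, and Lemma~\ref{newton} gives
$\sum_sF_s(v)\tilde F_s(v')/\omega_s=1/[\gamma-\sigma]$. By Lemma~\ref{half}
and the Cauchy--Binet formula,
\begin{equation}\label{z8}
Z_8=\frac{\prod_{k,l}\alpha(x_k+y_l)\alpha(x_k-y_l)}
{\prod_{k<l}(\{2x_k\}-\{2x_l\})(\{2y_k\}-\{2y_l\})}\;
\det\bigl(Q_8(x_k,y_l)\bigr),
\end{equation}
where $Q_8(v,v')$ is obtained by applying $\cL_v$ and $\cL_{v'}$ to the two
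variables of $1/[\gamma-\sigma]$.

To compute $Q_8$, write $[2v][2v']Q_8=R(v,v')-R(v,-v')$, where
\[ R(v,v')=\frac{\{\delta\}-\{\sigma-2a\}}{[\gamma-\sigma]}
+\frac{\{\delta\}-\{\sigma+2a\}}{[\gamma+\sigma]}
=\frac{\Lambda}{\alpha(\sigma)}-[\gamma-2a] \]
and $\Lambda=[\gamma](C+C')-\{2\gamma\}[\gamma-2a]-2[\gamma+2a]$. Changing the
sign of $v'$ fixes $\Lambda$ and exchanges $\alpha(\sigma)$ with
$\alpha(\delta)$. By \eqref{pairs},
\begin{equation}\label{q8}
Q_8(v,v')=\frac{\Lambda}{\alpha(\delta)\alpha(\sigma)}.
\end{equation}

\subsection{Case 10}

The fundamental domain is one half sector, whose dented side is a mirror. Use
\eqref{halflabels} with $b_k=\gamma-c_k$, and define
\[ Z_{10}=\sum_SH(S)\prod_{s\in S}\mu(c_s). \]
We combine Lemma~\ref{half}, formula \eqref{minors} and Lemma~\ref{free}, and
absorb the factor $\mu(y_k)\mu(-y_k)$ into row and column $k$. The border
becomes $\mu(y)\mu(-y)\cL_y(1/\mu)$, which is $[\gamma/2-a]$ by \eqref{split}.
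The result is
\begin{equation}\label{z10}
Z_{10}=[\gamma]^r\prod_{k<l}
\frac{\alpha(y_k+y_l)\alpha(y_l-y_k)}{\{2y_k\}-\{2y_l\}}\;
\Pf\bigl(Q_{10}(y_k,y_l);\ [\gamma/2-a]\bigr),
\end{equation}
where $Q_{10}(v,v')=\mu(v)\mu(-v)\mu(v')\mu(-v')\,\cL_v\cL_{v'}K$. Grouping the
four terms in pairs as before, we have
\begin{equation}\label{q10}
[2v][2v']\,Q_{10}=R'(v,v')-R'(v,-v'),\qquad
R'(v,v')=\frac{[\delta]\bigl(\phi(\sigma)-\phi(-\sigma)\bigr)}{\alpha(\sigma)},
\end{equation}
with
$\phi(\sigma)=(\{\delta\}-\{\sigma-2a\})(\{\delta\}-\{\sigma+\gamma\})
[\sigma+\gamma]$.

\section{Evaluation by characters}

We finish the proof of Theorem~\ref{five} by evaluating the four formulas at
$\gamma=\pi/3$. We may work up to an overall sign, because both the weighted
counts and the claimed values are positive when the spectral parameters vanish.
We now have
\[ [\gamma]=\sqrt3,\qquad[\gamma/2]=\{\gamma\}=1,\qquad\{2\gamma\}=-1,\qquad
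\alpha(x)=\{2x\}+1=\frac{[3x]}{[x]}. \]

\subsection{Case 3}

With $z=e^{2\ii x_k}$ and $z'=e^{2\ii y_l}$, the matrix entry in \eqref{z3} is
\[ \sqrt3\,\frac{[2(x_k-y_l)]}{[3(x_k-y_l)]}
=\sqrt3\,(zz')^{1/2}\,\frac{z'^2-z^2}{z'^3-z^3}, \]
and $\alpha(x_k-y_l)=(z'^3-z^3)/\bigl((z'-z)zz'\bigr)$. Apply \eqref{okdet}
with $X=z^3$ and $(g,h)=(1,z^2)$. We obtain the alternant with exponents
$0,2,3,5,\dots,3N-1$, divided by the Vandermonde determinant of all $2N$
variables, and multiplied by $3^{N/2}$ and by the power $-N/2$ of their
product. This is $3^{N/2}\gl'_N$.

\subsection{Two families of alternants}

The remaining cases use the variables $C=\{2v\}$ and $X=\{6v\}=C^3-3C$. In
addition to \eqref{pairs}, we now have
\begin{equation}\label{pairs3}
\alpha(\delta)+\alpha(\sigma)=CC'+2,\qquad
\alpha(\delta)\alpha(\sigma)=\frac{X'-X}{C'-C}.
\end{equation}
Let $V=\prod_{k<l}(C_l-C_k)$. For polynomials $g$ and $h$ in $C$, evaluate the
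first $d$ terms of the sequence $g,h,Xg,Xh,X^2g,\ldots$ at $C_1,\dots,C_d$. Let
$D_d(g,h)$ be the resulting determinant divided by $V$. It is a symmetric
polynomial, and it is unchanged if a constant multiple of $g$ is added to $h$.
For even $d$ it equals $\cV(g,h)/V$.

The denominators of $\so_d$ and $\syp_d$ are $V\prod_k[v_k]$ and
$V\prod_k[2v_k]$. Moreover $[5v]/[v]=C^2+C-1$, $[4v]/[2v]=C$, and
$X[mv]=[(m+6)v]+[(m-6)v]$. Triangular column operations therefore give
\[ \so_d=D_d(1,C^2+C),\qquad\syp_d=D_d(1,C). \]

Consider $D_{d+1}(1,h)$ with one extra variable $C_0=\{2\theta\}$, and let
$X_0=\{6\theta\}$. Replace the columns $X^jh$ and $X^{j+1}$ by $X^j(h-h(C_0))$
and $X^j(X-X_0)$. The row of $C_0$ becomes $(1,0,\dots,0)$, and the factors
$C_k-C_0$ cancel against those in $V$. We obtain
\begin{align}
\syp_{d+1}(\theta,v_1,\dots,v_d)&=D_d(1,\ C^2+C_0C),\label{redsp}\\
\so_{d+1}(\theta,v_1,\dots,v_d)&=D_d(C+C_0+1,\ C^2+C_0C+C_0^2-3).\label{redso}
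\end{align}
At $\theta=\pi/6$ we have $C_0=1$. Since $C^2+C-2=(C+2)(C-1)$ and
$C+2=\{v\}^2$, it follows that
\begin{equation}\label{sixth}
\syp_{d+1}(\pi/6,v)=\so_d(v),\qquad
\so_{d+1}(\pi/6,v)=\prod_k\{v_k\}^2\;\syp_d(v).
\end{equation}

\subsection{Case 4}

By \eqref{pairs3},
\[ Q_4(v,v')=\frac{[\delta](C+C'+1)}{\alpha(\sigma)}
=\frac{[3\delta]\bigl((C'^2+C')-(C^2+C)\bigr)}{X'-X}. \]
Suppose that $N$ is even. Apply \eqref{okpf} with $(g,h)=(1,C^2+C)$ and
$(\tilde g,\tilde h)=(e^{-3\ii v},e^{3\ii v})$. The second pair contributes
$\ii[3\delta]$ to the matrix entry. Triangular column operations turn
$\cV(\tilde g,\tilde h)$ into the Vandermonde determinant with columns
$e^{3\ii mv}$, for $m$ odd and $|m|<N$. So it equals
$\pm\prod_{k<l}\ii[3(\theta_l-\theta_k)]$. The powers of $\ii$ cancel, and
$X-X'=[3\delta][3\sigma]$. Hence
\[ \Pf(Q_4)=\pm\frac{V\,\so_N}{\prod_{k<l}[3(\theta_k+\theta_l)]}. \]
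The prefactor in \eqref{z4} is $\pm\prod_{k<l}[3(\theta_k+\theta_l)]/V$, so
$Z_4=3^{N/4}\so_N$.

Suppose that $N$ is odd. We have $\alpha(v+\pi/6)=\{v\}[\pi/6-v]$, and so
$Q_4(v,\pi/6)=\{v\}$, which is the border in \eqref{z4}. Formula \eqref{z4} in
size $N+1$, with $\theta_{N+1}=\pi/6$, is therefore
$\sqrt3\prod_k\{\theta_k\}$ times the same formula in size $N$. The even case
and \eqref{sixth} give $Z_4=3^{(N-1)/4}\prod_k\{\theta_k\}\,\syp_N$.

\subsection{Case 8}

With $a=\theta-\pi/3$, the numerator in \eqref{q8} is
\[ \Lambda=\sqrt3(C+C')+[2\theta]-2[2\theta-\pi/3]=\sqrt3(C+C'+C_0). \]
By \eqref{pairs3}, $Q_8=\sqrt3\,(h(C')-h(C))/(X'-X)$, where $h=C^2+C_0C$.
Equations \eqref{z8}, \eqref{okdet} and \eqref{redsp} now give
\[ Z_8=\pm3^{r/2}D_{2r}(1,h)=3^{r/2}\,\syp_{2r+1}(\theta,x,y). \]

\subsection{Case 10}

With $a=\theta-\pi/3$, the function $\phi$ in \eqref{q10} is
\begin{align*}
\phi(\sigma)&=\bigl(\{\delta\}+\{\sigma-\gamma-2\theta\}\bigr)
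\bigl(\{\delta\}[\sigma+\gamma]-[2\sigma+2\gamma]\bigr)\\
&=\{\delta\}^2[\sigma+\gamma]
+\{\delta\}\bigl([2\sigma-2\theta]+[2\gamma+2\theta]-[2\sigma+2\gamma]\bigr)\\
&\qquad-[3\sigma+\gamma-2\theta]-[\sigma+3\gamma+2\theta].
\end{align*}
Using $[x+y]-[x-y]=\{x\}[y]$, we get
\[ \phi(\sigma)-\phi(-\sigma)=(\{\delta\}^2+C_0)[\sigma]
+(1+C_0)\{\delta\}[2\sigma]-\{\gamma-2\theta\}[3\sigma]. \]
Since $\{\delta\}^2=\alpha(\delta)+1$, this means that
\[ R'(v,v')=(C-C')\left(\frac{\alpha(\delta)+(1+C_0)(C+C'+1)}{\alpha(\sigma)}
-\{\gamma-2\theta\}\right). \]
Subtract $R'(v,-v')$ and use \eqref{pairs} and \eqref{pairs3}:
\begin{equation}\label{q10c}
Q_{10}(v,v')=\frac{(C-C')\bigl(CC'+2+(1+C_0)(C+C'+1)\bigr)}
{\alpha(\delta)\alpha(\sigma)}.
\end{equation}
Let $g=C+C_0+1$ and $h=C^2+C_0C+C_0^2-3$, as in \eqref{redso}. Then
\[ g(C)h(C')-h(C)g(C')=(C'-C)\bigl(CC'+2+(1+C_0)(C+C'+1)\bigr). \]
So $-Q_{10}$ is the matrix entry in \eqref{okpf} for the pairs $(g,h)$ and
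$(1,C)$. If $r$ is even, \eqref{z10} and \eqref{redso} give
\begin{equation}\label{even}
Z_{10}=3^{r/2}\,\syp_r(y)\,\so_{r+1}(\theta,y).
\end{equation}

If $r$ is odd, the border in \eqref{z10} is $\{\theta\}$. By \eqref{q10c} we
have $Q_{10}(v,\pi/6)=C_0+2=\{\theta\}^2$. Formula \eqref{z10} in size $r+1$,
with $y_{r+1}=\pi/6$, is therefore $\sqrt3\{\theta\}\prod_k\{y_k\}^2$ times the
same formula in size $r$. By \eqref{even} and \eqref{sixth},
\begin{equation}\label{odd}
Z_{10}=3^{r/2}\,\{\theta\}\,\so_r(y)\,\syp_{r+1}(\theta,y).
\end{equation}

It remains to identify these products with $\gl_n$. This is a character
factorization of the type studied by Ayyer and Behrend \cite{AB}, and we give
the short argument. For a set $I$ of $n$ positive integers, let $E_I$ be the
determinant of $e^{\ii mv}$, where $m\in\pm I$ and $v$ runs over
$\theta,0,\pm y_1,\dots,\pm y_r$. Then
\[ \gl_n(\theta,0,y_1,-y_1,\dots,y_r,-y_r)=E_I/E_{I_0}. \]
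Here $I_0$ consists of $1,3,\dots,2n-1$, while $I$ consists of $o_1,\dots,o_n$
if $n$ is odd and of $e_1,\dots,e_n$ if $n$ is even. Replace the columns
$\pm m$ by $\{mv\}$ and $[mv]$, and the rows $\pm y_k$ by their sum and
difference. The matrix becomes block triangular. Up to a constant that does not
depend on $I$,
\[ E_I=\det(\{mv\})_{v=0,y_1,\dots,y_r}\;
\det([mv])_{v=\theta,y_1,\dots,y_r}. \]

The ratio of the sine determinants for $I$ and $I_0$ is $\so_n(\theta,y)$ if
$n$ is odd, and $\{\theta\}\prod_k\{y_k\}\,\syp_n(\theta,y)$ if $n$ is even.
The cosine determinant for $I_0$ is $2V\prod_k(-\{y_k\}[y_k]^2)$, where $V$ is
formed from the $\{2y_k\}$. For $I$, note that $o_{j+1}=e_j+3$ and
$e_{j+1}=o_j+3$. By triangular column operations we may replace all cosine
columns but the first by
\[ \{(m+3)v\}-\{(m-3)v\}=-[3v][mv], \]
where $m$ runs over the first $r$ terms of the other sequence. These columns
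vanish at $v=0$. The ratio of the cosine determinants is therefore
$\prod_k\alpha(y_k)\,\syp_r(y)$ if $n$ is odd, and
$\prod_k(\alpha(y_k)/\{y_k\})\,\so_r(y)$ if $n$ is even. Comparing with
\eqref{even} and \eqref{odd}, we find in both cases that
\[ \gl_n(\theta,0,y_1,-y_1,\dots,y_r,-y_r)
=3^{-r/2}\prod_k\alpha(y_k)\;Z_{10}. \]
This is the last row of Table~\ref{values}, and Theorem~\ref{five} is proved.

\end{document}
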